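\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[shortlabels]{enumitem}
\setlist{leftmargin=*}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\1}{\mathbf{1}}
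\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\Av}{Av}

\title{Distal regularity fails for small sets in prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Algebraic hypergraphs in characteristic $0$ satisfy the distal regularity lemma, and small subsets of $\FF_p$ are now known to satisfy the Szemer\'edi--Trotter theorem. We show that distal regularity nevertheless fails in every large prime field, on sets smaller than any fixed power of $p$. We construct $\exp((\log p)^{3/4+o(1)})$ lines in projective $3$-space over $\FF_p$ whose intersection graph has no homogeneous pair of linear size, and a planar grid satisfying the same size bound in which any fixed number of dense subsets are met by a single line. Hence the strong Erd\H{o}s--Hajnal property, the cutting lemma for hyperplanes, the same-type lemma and polynomial partitioning have no analogues for sets of size at most $p^\varepsilon$, for any $\varepsilon>0$.
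\end{abstract}

\maketitle

\section{Introduction}

For hypergraphs defined by polynomial equations in characteristic $0$, Szemer\'edi's regularity lemma holds in a particularly strong form. Given a relation $E\subseteq V_1\times\dots\times V_r$, a box $A_1\times\dots\times A_r$ with $A_i\subseteq V_i$ is \emph{homogeneous} if it is contained in $E$ or disjoint from $E$. A subset $A$ of a finite set $V$ is \emph{$\delta$-dense} if $|A|\geq\delta|V|$.

\begin{fact}[Distal regularity in characteristic $0$, \cite{FGLNP,FPS,CSdistal}]\label{fact:char0}
Let $E(x_1,\dots,x_r)$ be a quantifier-free formula in the language of rings. There is a constant $c=c(E)$ with the following property. For every field $F$ of characteristic $0$, all finite sets $V_i\subseteq F^{|x_i|}$ and every $0<\varepsilon<\frac12$, each $V_i$ can be partitioned into at most $\varepsilon^{-c}$ parts so that all but an $\varepsilon$-fraction of $V_1\times\dots\times V_r$ is covered by homogeneous products of parts.
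\end{fact}

In particular, a binary algebraic relation always has a homogeneous pair of $\delta$-dense sets, with $\delta>0$ depending only on the formula. This is the \emph{strong Erd\H{o}s--Hajnal property}, proved by Alon, Pach, Pinchasi, Radoi\v{c}i\'c and Sharir \cite{APPRS}. It belongs to a family of decomposition theorems on which much of incidence geometry rests: the cutting lemma, the simplicial partition theorem \cite{Mat}, the same-type lemma \cite{BV} and polynomial partitioning \cite{GK}.

Chernikov and Starchenko \cite{CSnip} organize regularity lemmas of this kind according to the model-theoretic classes of NIP, stable and distal structures. Their NIP and stable regularity lemmas apply to algebraic relations uniformly over all fields, and give boxes on which the edge density is close to $0$ or $1$. Exact homogeneity is the distinguishing feature of the distal case \cite{CSdistal}, where cuttings are also available \cite{CGS}. It is sensitive to the characteristic. Following a suggestion of Tao, it is shown in \cite[Proposition 6.2]{CSdistal} that the strong Erd\H{o}s--Hajnal property fails for the incidence graphs of \emph{all} points and lines over finite fields.

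There is considerable evidence that sets which are far from filling up a finite subfield behave as in characteristic $0$ (see \cite{Hru} for a model-theoretic perspective). Bays and Martin \cite{BM} proved that algebraic relations over a finitely generated field of positive characteristic admit distal cell decompositions. Grosu \cite{Gro} showed that subsets of $\FF_p$ of size up to about $\log\log\log p$ can be lifted to $\CC$ together with their algebraic relations of bounded complexity, so Fact \ref{fact:char0} holds for them. For much larger subsets of $\FF_p$, the incidence bounds of \cite{BKT,SdZ} were recently improved to the sharp Szemer\'edi--Trotter bound by Lewko \cite{Lew} and by Miao and Xie \cite{MX}: any $n\leq p$ points and $n$ lines in $\FF_p^2$ have $O(n^{4/3})$ incidences. Over the reals this bound is a consequence of the decomposition theorems above. So it is natural to ask whether those theorems hold in $\FF_p$, with constants independent of $p$, for sets of size at most $p^\varepsilon$ with some fixed $\varepsilon>0$.

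The aim of this article is to show that they do not, for any $\varepsilon>0$.

Section \ref{sec:prelim} contains preliminaries on lattices and product spaces. In Section \ref{sec:module} we construct a lattice $X\subseteq\RR^N$, with $N$ of order $\sqrt{\log p/\log\log p}$, and an endomorphism $T$ of $X$ of norm $N^{O(1)}$. The eigenvalues of $T$ are real and distinct, but modulo $p$ it has a double eigenvalue $t$, in the sense that there is a surjective homomorphism $\varphi\colon X\to\FF_p^2$ with $\varphi(Tx)=t\varphi(x)$. Thus $\varphi$ maps every set of the form $c+\ZZ[T]x$ into a line.

In Section \ref{sec:dense} we show that any $r$ dense subsets of a box in $X$ are met, modulo the kernel of $\varphi$, by one set of this form. The reason is that, over the reals, a polynomial in $T$ of degree less than $k$ can act arbitrarily on any $k$ eigenvectors. Moving about $\sqrt N$ coordinates is enough to connect dense subsets of an $N$-dimensional cube. So a box with $\exp(N^{3/2+o(1)})$ points suffices, whereas $p=\exp(N^{2+o(1)})$.

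In Section \ref{sec:fields} we transfer this to $\FF_p$. The results can be summarized as follows.

\begin{thm}\label{thm:everything}
There are absolute constants $c,C>0$ such that the following holds for every sufficiently large prime $p$. Let $r\geq2$ be an integer, and assume that
\begin{equation}\label{eq:range}
0<\delta\leq\frac1{\log p},\qquad r^2\log\frac1\delta\leq c\sqrt{\frac{\log p}{\log\log p}}.
\end{equation}
Then there are sets $U_1,U_2\subseteq\FF_p$ with
\begin{equation}\label{eq:size}
\delta^{-2}\leq|U_1|,|U_2|\leq\exp\Bigl(Cr^2(\log p)^{3/4}(\log\log p)^{1/4}\bigl(\log\tfrac1\delta\bigr)^{1/2}\Bigr)
\end{equation}
such that the grid $P=U_1\times U_2\subseteq\FF_p^2$ has the following properties.
\begin{enumerate}
\item (Theorem \ref{thm:main}) For any $\delta$-dense $A_1,\dots,A_r\subseteq P^2$ there is a non-zero linear form $\pi\colon\FF_p^2\to\FF_p$ such that the $r$ sets $(\pi\times\pi)(A_i)$ have a common point.
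\item (Corollary \ref{cor:plane}) Any $r$ $\delta$-dense subsets of $P$ are met by a single line, although no line contains more than $\delta^2|P|$ points of $P$.
\item (Corollary \ref{cor:graph}) View the elements of $P^2$ as $2\times2$ matrices, and let $E(a,b)$ be the relation $\det(a-b)=0$. Then no pair of $\delta$-dense subsets of $P^2$ is homogeneous for $E$.
\end{enumerate}
\end{thm}

For fixed $r$ and $\delta=1/\log p$, the sets $P$ and $P^2$ have size $\exp((\log p)^{3/4+o(1)})$. If we allow $|P^2|$ to be as large as $p^\varepsilon$, then $\delta$ can be as small as $\exp(-c'\varepsilon^2\sqrt{\log p/\log\log p})$, so the strong Erd\H{o}s--Hajnal property fails even if polylogarithmic losses are permitted (Remark \ref{rem:eps}). The relation $E$ does not depend on $p$, $\delta$ or $\varepsilon$. It can be read as intersection of lines in $\PP^3$, or as incidence of points and hyperplanes in $\PP^5$. In model-theoretic terms, we obtain a pseudofinite algebraic graph in characteristic $0$, of coarse dimension $0$ relative to the field, which has no distal expansion by internal relations (Corollary \ref{cor:pseudo}).

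We do not claim that the exponent $3/4$ is optimal. We also do not decide the strong Erd\H{o}s--Hajnal property for the particular binary relation of point-line incidence in the plane (see Section \ref{sec:questions}).

\subsubsection*{Related work}
To our knowledge, the published literature leaves the strong Erd\H{o}s--Hajnal property over $\FF_p$ open between the range covered by lifting to $\CC$ \cite{Gro} and sizes polynomial in $p$. The results of \cite{BM}, and their developments by Tong \cite{Tong} and Tartarotti \cite{Tar}, have constants depending on the size of a finite residue field, so they do not apply uniformly to prime fields.

Boxes in number fields of large degree were used by Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ} to disprove the sum-product conjecture, and their examples are reduced modulo $p$ in \cite[Section 7]{BSSZ}. By Fact \ref{fact:char0}, our examples cannot be copies of configurations in characteristic $0$. They come from a coincidence modulo $p$ between different algebraic numbers. Three ingredients of the proof are borrowed. Polynomials with a prescribed root modulo $p$ are produced by the base-$m$ method of the number field sieve \cite{BLP}. Lemma \ref{lem:overlap} rests on the reverse hypercontractive inequality of Mossel, Oleszkiewicz and Sen \cite{MOS}. The scheme of Section \ref{sec:dense}, in which high frequencies are removed by Fourier decay and the rest is bounded below by positivity, goes back at least to Bourgain \cite{Bou}.

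\subsubsection*{Notation}
We write $[N]=\{1,\dots,N\}$ and $\ee(\theta)=e^{2\pi i\theta}$, and $\|\theta\|$ is the distance from $\theta$ to the nearest integer. For a real vector $x$, we denote its $\ell^\infty$-norm by $|x|$ and its $\ell^1$-norm by $|x|_1$. For $g\in\RR[T]$, the polynomial $\lfloor g\rfloor\in\ZZ[T]$ is obtained by rounding each coefficient down. Logarithms are natural, and all implied constants are absolute.

\section{Preliminaries}\label{sec:prelim}

In this section we collect the analytic tools that we need.

\subsection{Balanced lattices}

For a lattice $X\subseteq\RR^N$ with dual lattice $X^*$, we identify $\widehat X=\operatorname{Hom}(X,\RR/\ZZ)$ with $\RR^N/X^*$. We write $[\omega]$ for the character $x\mapsto\langle\omega,x\rangle \bmod 1$.

\begin{defn}
A lattice $X\subseteq\RR^N$ is \emph{balanced} if it has covolume $1$ and for every $y\in\RR^N$ there is $x\in X$ with $|x-y|\leq1$.
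\end{defn}

A product of balanced lattices is balanced.

\begin{claim}\label{cl:lattice}
Let $X\subseteq\RR^N$ be a balanced lattice.
\begin{enumerate}
\item If $\omega\in X^*$ and $|\omega|_1<\frac12$, then $\omega=0$.
\item For $M\geq1$ we have $(2M-2)^N\leq|X\cap[-M,M]^N|\leq(2M+2)^N$.
\item If $g$ is a Schwartz function on $\RR^N$ whose Fourier transform is supported in $\{|\omega|_1<\frac12\}$, then $\sum_{x\in X}g(x)=\int g$.
\end{enumerate}
\end{claim}
\begin{proof}
If $\omega\in X^*$ is non-zero, choose $y$ with $\langle\omega,y\rangle=\frac12$ and $x\in X$ with $|x-y|\leq1$. Then $\frac12\leq|\langle\omega,x-y\rangle|\leq|\omega|_1$, which gives (1). Part (2) holds because $X$ has a fundamental domain of volume $1$ contained in $[-1,1]^N$. Part (3) follows from (1) by Poisson summation.
\end{proof}

We fix a non-negative Schwartz function $\rho$ on $\RR$ with $\int\rho=1$ whose Fourier transform $\widehat\rho(\omega)=\int\rho(y)\ee(-\omega y)\,dy$ is supported in $[-1,1]$.

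\begin{claim}\label{cl:kernel}
Let $X\subseteq\RR^N$ be balanced, $z\in\RR^N$ and $W_1,\dots,W_N>2N$. Then
\[
\nu(x)=\prod_{\sigma\in[N]}\frac1{W_\sigma}\,\rho\Bigl(\frac{x_\sigma-z_\sigma}{W_\sigma}\Bigr)
\]
is a probability distribution on $X$. If $x$ is drawn from $\nu$, then $\EE(x_\sigma-z_\sigma)^2=O(W_\sigma^2)$ for each $\sigma$. Moreover, $\EE\,\ee(\xi(x))=0$ unless $\xi=[\omega]$ for some $\omega$ with $|\omega_\sigma|\leq1/W_\sigma$ for all $\sigma$.
\end{claim}
\begin{proof}
As functions on $\RR^N$, both $\nu$ and $(x_\sigma-z_\sigma)^2\nu$ have Fourier transforms supported in $\prod_\sigma[-1/W_\sigma,1/W_\sigma]$. So the first two assertions follow from Claim \ref{cl:lattice}(3), and the last one follows from Poisson summation.
\end{proof}

\subsection{Averaging over few coordinates}

Let $Q$ be a probability space, and give $Q^N$ the product measure. For a bounded measurable function $G$ on $Q^N$ and $S\subseteq[N]$, let $\Av_SG$ be the function obtained by integrating out the coordinates in $S$. For $0<\theta<1$, let $\CN_\theta G$ be the expectation of $\Av_SG$ when each element of $[N]$ is put in $S$ independently with probability $\theta$.

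The following is a form of reverse hypercontractivity \cite[Corollary 1.11]{MOS}. We include a proof of the case that we use.

\begin{fact}\label{fact:reverse}
If $G\colon Q^N\to[0,1]$ is measurable and $\int G>0$, then $\int\log\CN_\theta G\geq\theta^{-1}\log\int G$.
\end{fact}
\begin{proof}
Write $\|G\|_\theta=(\int G^\theta)^{1/\theta}$. As $G^\theta\geq G$, it suffices to show that $\int\log\CN_\theta G\geq\log\|G\|_\theta$. By approximation, it is enough to prove this for bounded functions that are bounded away from $0$.

Let $N=1$, and rescale so that $\int G=1$. For $z>0$ put $g=(1-\theta)z+\theta$. The function $1+\theta\log g+\theta^2(z-1)-z^\theta$ vanishes at $z=1$ and has derivative
\[
\theta\Bigl(\frac{1-\theta}{g}+\theta-z^{\theta-1}\Bigr).
\]
By the inequality of arithmetic and geometric means, $\frac{1-\theta}g+\theta\leq\frac1g\leq z^{\theta-1}$ for $z\leq1$, and $\frac{1-\theta}g+\theta\geq g^{\theta-1}\geq z^{\theta-1}$ for $z\geq1$. So the function is non-negative. Substituting $z=G$ and integrating, we get
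\[
\int G^\theta\leq1+\theta\int\log\CN_\theta G\leq\exp\Bigl(\theta\int\log\CN_\theta G\Bigr).
\]

For $N>1$, let $\CN'$ be the one-variable operator acting on the first coordinate $y$, and put $G_1(y)=\|G(y,\cdot)\|_\theta$. By induction and the concavity of $\|\cdot\|_\theta$ on non-negative functions,
\[
\int\log(\CN_\theta G)(y,\cdot)\geq\log\|(\CN'G)(y,\cdot)\|_\theta\geq\log(\CN'G_1)(y).
\]
Now integrate over $y$ and apply the case $N=1$ to $G_1$.
\end{proof}

\begin{lem}\label{lem:overlap}
Let $r\geq2$, $L\geq1$, and let $k$ be an integer with $5r\sqrt{LN}\leq k\leq N$. Assume that $G_1,\dots,G_r\colon Q^N\to[0,1]$ are measurable and $\int G_i\geq e^{-L}$ for all $i$. Then there is $S\subseteq[N]$ with $|S|=k$ and $\int\min_i\Av_SG_i\geq e^{-k}$.
\end{lem}
\begin{proof}
Let $\theta=k/(10rN)$, and let $S_1,\dots,S_r$ be independent random sets as in the definition of $\CN_\theta$. By Jensen's inequality and Fact \ref{fact:reverse},
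\[
\EE\int\prod_i\Av_{S_i}G_i=\int\prod_i\CN_\theta G_i\geq\exp\Bigl(\sum_i\int\log\CN_\theta G_i\Bigr)\geq e^{-rL/\theta}\geq e^{-k/2}.
\]
The probability that $|\bigcup_iS_i|\geq k$ is at most $\binom Nk(r\theta)^k\leq(e/10)^k\leq e^{-k}$. Hence there are $S_1,\dots,S_r$, all contained in a set $S$ of size $k$, with
\[
\int\prod_i\Av_{S_i}G_i\geq e^{-k/2}-e^{-k}\geq e^{-k}.
\]
For each $j$ the product is at most $\Av_{S_j}G_j$, so its image under $\Av_S$ is at most $\Av_SG_j$. Taking the minimum over $j$ and integrating gives the result.
\end{proof}

\section{A lattice with a double eigenvalue modulo $p$}\label{sec:module}

In this section we carry out the arithmetic part of the construction. From now on $p$ is a sufficiently large prime. Let $d$ be the least positive even integer with $d^{d^2/4}\geq p$, and put
\[
t=d^{d/2},\qquad N=10d,\qquad H=41d^4.
\]
Then
\begin{equation}\label{eq:N}
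N=\Theta\Bigl(\sqrt{\log p/\log\log p}\Bigr),\qquad\log H=\Theta(\log\log p).
\end{equation}

\subsection{Polynomials with a common root modulo $p$}

\begin{lem}\label{lem:polys}
There are monic polynomials $f_1,\dots,f_6\in\ZZ[T]$, of degrees $d,d,3d,d,d,3d$ respectively, such that:
\begin{enumerate}
\item the $N$ roots of $f_1\cdots f_6$ lie in $[0,H]$ and are at distance at least $2$ from each other;
\item $f_i(t)\equiv0\pmod p$ for all $i$;
\item $p$ belongs to each of the ideals $(f_1,f_2,f_3)$ and $(f_4,f_5,f_6)$ of $\ZZ[T]$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $s=d^3$. Partition $[N]$ into sets $J_1,\dots,J_6$ whose sizes are the required degrees, and let $g_i=\prod_{j\in J_i}(T-4sj)$. We will take $f_i=g_i-h_i$, where $h_i\in\ZZ[T]$ satisfies
\begin{equation}\label{eq:small}
\deg h_i<|J_i|,\qquad|h_i(\lambda)|<s^{|J_i|}\ \text{ for all }\lambda\in[0,H].
\end{equation}
The points $4sj\pm s$, $j\in[N]$, lie in $[0,H]$, and $|g_i|\geq s^{|J_i|}$ at each of them. So \eqref{eq:small} implies that $f_i$ is monic and changes sign on $(4sj-s,4sj+s)$ for every $j\in J_i$. This accounts for all of its roots and gives (1).

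Let $i\in\{1,2,4,5\}$. As $t^{d/2}\geq p$, the least non-negative residue of $g_i(t)$ modulo $p$ has at most $d/2$ digits in base $t$. Let $h_i$ be the polynomial with these digits as coefficients. Then $f_i(t)\equiv0\pmod p$, and on $[0,H]$ we have
\[
|h_i|\leq tH^{d/2}=41^{d/2}d^{5d/2}<d^{3d},
\]
so \eqref{eq:small} holds.

To define $h_3$, let $w\in\ZZ[T]$ be the remainder of $g_3-p$ on division by $f_1$. Since $f_1$ and $f_2$ have no common root, $w=af_1+bf_2$ for some $a,b\in\QQ[T]$ of degree less than $d$. Put
\[
h_3=w-\lfloor a\rfloor f_1-\lfloor b\rfloor f_2=(a-\lfloor a\rfloor)f_1+(b-\lfloor b\rfloor)f_2.
\]
The first expression shows that $h_3\in\ZZ[T]$ and that $f_3\equiv p$ modulo the ideal $(f_1,f_2)$. Hence $p\in(f_1,f_2,f_3)$ and $f_3(t)\equiv0\pmod p$. The second expression shows that $\deg h_3<2d$ and that $|h_3|\leq2H^{2d}=2\cdot41^{2d}d^{8d}<d^{9d}$ on $[0,H]$, which gives \eqref{eq:small}. We obtain $h_6$ from $f_4$ and $f_5$ in the same way.
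\end{proof}

\subsection{The lattice}

The usual embedding of $\ZZ[T]/(f_i)$ by evaluation at the roots gives a very skew lattice. This can be corrected by rescaling the coordinates, which does not affect the action of $T$.

\begin{lem}\label{lem:newton}
Let $f\in\ZZ[T]$ be monic of degree $D$, with real roots $\lambda_1<\dots<\lambda_D$ at distance at least $2$ from each other. For $g\in\RR[T]$, define $\iota(g)\in\RR^D$ by
\[
\iota(g)_j=\frac{g(\lambda_j)}{\prod_{i<j}(\lambda_j-\lambda_i)}.
\]
Then $\iota$ identifies $\ZZ[T]/(f)$ with a balanced lattice, and $|\iota(1)|\leq1$.
\end{lem}
\begin{proof}
Let $n_l=\prod_{i<l}(T-\lambda_i)$, $l\in[D]$, be the Newton basis of the real polynomials of degree less than $D$. We have $\iota(n_l)_j=0$ for $j<l$, $\iota(n_l)_l=1$, and
\[
0<\iota(n_l)_j=\prod_{l\leq i<j}(\lambda_j-\lambda_i)^{-1}\leq2^{l-j}\quad\text{for }j>l.
\]
In particular $|\iota(1)|=|\iota(n_1)|\leq1$. The matrix of $\iota$ in this basis is unitriangular, and so is the change of basis between $(n_l)$ and $1,T,\dots,T^{D-1}$. Hence $\iota$ identifies $\ZZ[T]/(f)$ with a lattice of covolume $1$.

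Every $y\in\RR^D$ equals $\iota(g)$ for a real polynomial $g$ of degree less than $D$. Subtracting integer multiples of $T^{D-1},T^{D-2},\dots,1$ from $g$, in this order, we can make all of its coefficients in the Newton basis at most $\frac12$ in absolute value. The image of the resulting polynomial has norm at most $\frac12\sum_{i\geq0}2^{-i}=1$.
\end{proof}

\begin{prop}\label{prop:module}
There are balanced lattices $X_1,X_2\subseteq\RR^{N/2}$, homomorphisms $\varphi_l\colon X_l\to\FF_p$ and numbers $\lambda_1,\dots,\lambda_N\in[0,H]$, at distance at least $2$ from each other, with the following properties. Let $X=X_1\times X_2$, let $\varphi=\varphi_1\times\varphi_2\colon X\to\FF_p^2$, and let $\RR[T]$ act on $\RR^N$ by $(gx)_\sigma=g(\lambda_\sigma)x_\sigma$.
\begin{enumerate}
\item $X$ is a $\ZZ[T]$-submodule of $\RR^N$, and $\varphi(gx)=g(t)\varphi(x)$ for all $g\in\ZZ[T]$ and $x\in X$.
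\item There are $b_1,\dots,b_4\in\ker\varphi$ with $|b_l|\leq1$ which generate a $\ZZ[T]$-submodule containing $pX$.
\item For $l=1,2$ there is $u_l\in X_l$ with $|u_l|\leq1$ and $\varphi_l(u_l)=1$.
\end{enumerate}
\end{prop}
\begin{proof}
Take $f_1,\dots,f_6$ from Lemma \ref{lem:polys}, and let the $\lambda_\sigma$ be their roots. Let $X_1=\bigoplus_{i=1}^3\ZZ[T]/(f_i)$, with each summand embedded as in Lemma \ref{lem:newton}. Put
\[
\varphi_1(g_1,g_2,g_3)=g_1(t)+g_2(t)+g_3(t)\bmod p,
\]
which is well defined by Lemma \ref{lem:polys}(2). Let $u_1=(1,0,0)$, $b_1=(1,-1,0)$ and $b_2=(1,0,-1)$. The quotient of $X_1$ by the submodule generated by $b_1,b_2$ is $\ZZ[T]/(f_1,f_2,f_3)$, which is annihilated by $p$. Define $X_2,\varphi_2,u_2,b_3,b_4$ in the same way from $f_4,f_5,f_6$.
\end{proof}

\section{Dense subsets of a box}\label{sec:dense}

In this section we prove the main combinatorial statement about $X$. We keep the notation of Proposition \ref{prop:module}. We fix an integer $r\geq2$ and a real $L\geq1$ with $r^2L\leq N/100$, and put
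\begin{equation}\label{eq:params}
k=\lceil5r\sqrt{LN}\rceil,\quad m=30kr,\quad K=2^m,\quad\Lambda=H^m,\quad M=\tfrac18N\Lambda^{24}.
\end{equation}
Then $L\leq k\leq N$, $r\leq\sqrt N$ and $m=O(N^{3/2})$. As $p$ is large, it follows that
\begin{equation}\label{eq:hierarchy}
K<p,\qquad(NK)^{10}\leq\Lambda.
\end{equation}
We use the second inequality freely to absorb absolute constants and small powers of $N$ and $K$ into $\Lambda$.

\begin{thm}\label{thm:box}
Let $A_1,\dots,A_r\subseteq X^2\cap[-M,M]^{2N}$ satisfy $|A_i|\geq e^{3-L}(2M)^{2N}$. Then there are $x\in X$ and $c\in X^2$ such that $c+(\ZZ[T]x+\ker\varphi)^2$ meets every $A_i$.
\end{thm}

The proof occupies the rest of the section. We define a random step in $(\ZZ[T]x+\ker\varphi)^2$ and show that averaging over it cannot distinguish $\1_{A_i}$ from a smoothed version $F_i$. We then prove a lower bound for the smoothed functions.

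\subsection{Smoothing and the random step}

Let $R=\Lambda^{21}$. For $z\in\RR^{2N}$ put
\[
\rho_R(z)=\prod_{j=1}^{2N}\frac1R\,\rho\Bigl(\frac{z_j}R\Bigr),\qquad F_i(z)=\sum_{a\in A_i}\rho_R(z-a).
\]
The Fourier transform of $F_i$ is supported in $[-1/R,1/R]^{2N}$. By Claim \ref{cl:lattice}(3) we have $0\leq F_i\leq1$ and $\sum_{c\in X^2}F_i(c)=|A_i|$. By Bernstein's inequality for band-limited functions, the partial derivatives of $F_i$ are bounded by $2\pi/R$, so
\begin{equation}\label{eq:lip}
|F_i(z)-F_i(z')|\leq4\pi N|z-z'|/R.
\end{equation}

We identify $\RR^N\times\RR^N$ with $(\RR^2)^N$, one plane for each $\sigma\in[N]$. Let
\[
Q=\bigl[-(1+\tfrac1N)M,(1+\tfrac1N)M\bigr]^2,
\]
with the normalized Lebesgue measure. By Chebyshev's inequality, at least half of the mass of $\rho_R$ lies in $[-M/N,M/N]^{2N}$. The volume of $Q^N$ is at most $e^2(2M)^{2N}$. Hence each $F_i$ has mean at least $e^{-L}$ on $Q^N$. By Lemma \ref{lem:overlap} we can fix $S\subseteq[N]$ with $|S|=k$ such that
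\begin{equation}\label{eq:G}
G=\min_i\Av_S\bigl(F_i|_{Q^N}\bigr)\quad\text{has mean at least $e^{-k}$ on }Q^{[N]\setminus S}.
\end{equation}

We now define three independent random objects.

\medskip
\noindent\textbf{The direction $x$.}
Let $W_\sigma=\Lambda^{18}$ for $\sigma\in S$, and $W_\sigma=\Lambda^{12}$ for $\sigma\notin S$. Let $x\in X$ be drawn from the distribution of Claim \ref{cl:kernel} with $z_\sigma=NW_\sigma$. We say that $x$ is \emph{typical} if
\[
\tfrac12NW_\sigma\leq x_\sigma\leq\tfrac32NW_\sigma\quad\text{for all }\sigma\in[N].
\]
By Chebyshev's inequality, this happens with probability $1-O(1/N)\geq\frac12$.

\medskip
\noindent\textbf{The multiplier $\gamma$.}
Let $\Pi=\prod_{\sigma\in S}(T-\lambda_\sigma)$. For $\sigma\in S$, let $\Pi_\sigma$ be the polynomial of degree $k-1$ which equals $1$ at $\lambda_\sigma$ and $0$ at the other $\lambda_\tau$, $\tau\in S$. Put
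\[
\gamma=\Bigl\lfloor v\Pi+\sum_{\sigma\in S}s_\sigma\Pi_\sigma\Bigr\rfloor+\beta+q\in\ZZ[T].
\]
Here $v\in[-\Lambda^{10},\Lambda^{10}]$ and $s_\sigma\in[-\Lambda^6,\Lambda^6]$ are real numbers, $q\in[K]$, and $\beta$ is one of the $K$ polynomials of degree less than $m$ with coefficients in $\{0,1\}$. All of them are chosen uniformly and independently.

On $[0,H]$, each of $|\Pi|$, $\sum_\sigma|\Pi_\sigma|$, $|\beta|$, $q$ and the rounding error is at most $\Lambda$. Therefore
\begin{equation}\label{eq:gamma}
\begin{aligned}
|\gamma(\lambda_\sigma)-s_\sigma|&\leq3\Lambda&&\text{for }\sigma\in S,\\
|\gamma(\lambda_\sigma)-v\Pi(\lambda_\sigma)|&\leq2\Lambda^7&&\text{for }\sigma\notin S.
\end{aligned}
\end{equation}
Note that $1\leq|\Pi(\lambda_\sigma)|\leq\Lambda$ for $\sigma\notin S$, and that $|\gamma(\lambda_\sigma)|\leq2\Lambda^{11}$ for all $\sigma$.

\medskip
\noindent\textbf{The kernel element $y$.}
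Put $y=\sum_{l=1}^4\sum_{j=0}^{m-1}n_{jl}T^jb_l$, where the $n_{jl}\in[K^2]$ are uniform and independent. Then $y\in\ker\varphi$ and $|y|\leq4K^2\Lambda$. The purpose of $y$ is to remove congruence obstructions modulo small integers.

\medskip
Let $(\gamma_1,y_1)$ and $(\gamma_2,y_2)$ be independent copies of $(\gamma,y)$. For fixed $x$ we define the random step and its averaging operator by
\[
\Delta=(\gamma_1x+y_1,\ \gamma_2x+y_2)\in X^2,\qquad\CA_xf(c)=\EE f(c+\Delta).
\]
The step $\Delta$ takes finitely many values, all of them in $(\ZZ[T]x+\ker\varphi)^2$. So to prove Theorem \ref{thm:box} it suffices to show that
\begin{equation}\label{eq:goal}
\EE_x\sum_{c\in X^2}\prod_{i=1}^r\CA_x\1_{A_i}(c)>0.
\end{equation}

\subsection{Fourier decay}

For $\xi\in\widehat X$, let $a_x(\xi)=\EE_{\gamma,y}\,\ee(\xi(\gamma x+y))$. The ring $\ZZ[T]$ acts on $\widehat X$ by $(g\xi)(x)=\xi(gx)$, and $g[\omega]=[g\omega]$ because the action on $\RR^N$ is diagonal.

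\begin{lem}\label{lem:decay}
If $\EE_x|a_x(\xi)|^2>1/K$, then $\xi=[\omega]$ for some $\omega$ with $|\omega|\leq2K\Lambda^{-22}$.
\end{lem}
\begin{proof}
Let $\Omega=\prod_\sigma[-1/W_\sigma,1/W_\sigma]$, and let $\gamma'$ be an independent copy of $\gamma$. Expanding the square and using Claim \ref{cl:kernel}, we get
\begin{equation}\label{eq:twofactors}
\frac1K<\EE_x|a_x(\xi)|^2\leq|\EE_y\,\ee(\xi(y))|^2\cdot\Pr\bigl((\gamma-\gamma')\xi\in[\Omega]\bigr).
\end{equation}
Both factors are at most $1$, so both exceed $1/K$. We fix a value of $\gamma'$ for which the event $\CE=\{(\gamma-\gamma')\xi\in[\Omega]\}$ has probability greater than $1/K$. For any two outcomes $\gamma,\tilde\gamma$ in $\CE$ we have
\begin{equation}\label{eq:diff}
(\gamma-\tilde\gamma)\xi\in[2\Omega].
\end{equation}

\noindent\textbf{Claim.} $\xi=[\omega]$ for some $\omega$ with $|\omega|\leq2\Lambda^{-12}$.

\smallskip
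\noindent\emph{Proof.}
Each of $q$ and $\beta$ is uniform on $K$ values. So $\CE$ contains two outcomes that differ only in $q$, and two outcomes that differ only in $\beta$. By \eqref{eq:diff}, there are an integer $0<n<K$ and a monic polynomial $h$, of degree less than $m$ and with coefficients in $\{0,\pm1\}$, such that
\[
n\xi=[\eta],\qquad h\xi=[\eta']\qquad\text{for some }\eta,\eta'\in2\Omega.
\]
Let $\omega=\eta/n$ and $\zeta=\xi-[\omega]$. Then $|\omega|\leq2\Lambda^{-12}$ and $n\zeta=0$. We show that $\zeta=0$.

First, $h\zeta=[\eta'-h\omega]$ is annihilated by $n$, so $n(\eta'-h\omega)\in X^*$. This vector has $\ell^1$-norm at most $4NK\Lambda^{-11}<\frac12$, so it is zero by Claim \ref{cl:lattice}(1). Thus $h\zeta=0$.

Next, let $0\leq j<m$, $l\in[4]$ and $\theta=\xi(T^jb_l)$. The quantity $\EE_y\,\ee(\xi(y))$ is a product of averages of geometric progressions, and one of them has absolute value at most $1/(2K^2\|\theta\|)$. By \eqref{eq:twofactors}, $\|\theta\|<1/(2K)$. As also $|\langle\omega,T^jb_l\rangle|\leq2N\Lambda^{-11}<1/(2K)$, we get $\|\zeta(T^jb_l)\|<1/K<1/n$. Since $n\zeta=0$, this forces $\zeta(T^jb_l)=0$.

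As $h$ is monic, every $g\in\ZZ[T]$ can be written as $hg_1+g_0$ with $g_0,g_1\in\ZZ[T]$ and $\deg g_0<m$. Then $\zeta(gb_l)=(h\zeta)(g_1b_l)+\zeta(g_0b_l)=0$. By Proposition \ref{prop:module}(2), $p\zeta=0$. But $n\zeta=0$ and $0<n<K<p$, so $\zeta=0$. This proves the claim.

\smallskip
It remains to improve the bound on $\omega$. For $\gamma,\tilde\gamma$ in $\CE$ we have $|(\gamma-\tilde\gamma)\omega|\leq8/\Lambda$. By \eqref{eq:diff}, this vector differs from an element of $2\Omega$ by an element of $X^*$, which has $\ell^1$-norm at most $10N/\Lambda$ and so is zero. Hence $(\gamma-\tilde\gamma)\omega\in2\Omega$.

Fix $\sigma$ with $\omega_\sigma\neq0$. We have shown that on $\CE$ the value $\gamma(\lambda_\sigma)$ is confined to an interval of length $\ell=2/(W_\sigma|\omega_\sigma|)$. By \eqref{eq:gamma}, the probability of this is at most $(\ell+6\Lambda)/(2\Lambda^6)$ if $\sigma\in S$, and at most $(\ell+4\Lambda^7)/(2\Lambda^{10})$ if $\sigma\notin S$. In both cases
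\[
\frac1K<\Pr(\CE)\leq\frac1{\Lambda^{22}|\omega_\sigma|}+\frac1{2K},
\]
and so $|\omega_\sigma|\leq2K\Lambda^{-22}$.
\end{proof}

\begin{lem}\label{lem:compare}
For each $i$ we have $\EE_x\|\CA_x(\1_{A_i}-F_i)\|_{\ell^2(X^2)}^2\leq4|A_i|/K$.
\end{lem}
\begin{proof}
By Claim \ref{cl:kernel}, the restriction of $\rho_R$ to $X^2$ is a probability distribution. Let $\mu(\xi_1,\xi_2)$ be its Fourier transform. On $X^2$, the function $F_i$ is the convolution of $\1_{A_i}$ with this distribution, and $\CA_x$ has Fourier multiplier $a_x(\xi_1)a_x(\xi_2)$. By Parseval's identity it suffices to show that
\[
|1-\mu(\xi_1,\xi_2)|^2\cdot\EE_x|a_x(\xi_1)a_x(\xi_2)|^2\leq4/K
\]
for all $\xi_1,\xi_2\in\widehat X$. As $|\mu|\leq1$ and $|a_x|\leq1$, this holds if $\EE_x|a_x(\xi_l)|^2\leq1/K$ for some $l$. Otherwise, by Lemma \ref{lem:decay}, $(\xi_1,\xi_2)=[\omega]$ for some $\omega\in\RR^{2N}$ with $|\omega|\leq2K\Lambda^{-22}$. The second moment bound in Claim \ref{cl:kernel} then gives
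\[
|1-\mu(\xi_1,\xi_2)|\leq2\pi|\omega|\sum_{c\in X^2}\rho_R(c)|c|_1=O(NR|\omega|)=O(NK/\Lambda),
\]
which is at most $1/K$.
\end{proof}

\subsection{The main term}

Up to a negligible error, the step $\Delta$ resamples the coordinates in $S$, and moves the other coordinates by an independent small vector. After the resampling, all of the $F_i$ are bounded below in terms of the same function $G$. This allows us to use Jensen's inequality.

\begin{lem}\label{lem:mainterm}
If $x$ is typical, then $\sum_{c\in X^2}\prod_{i=1}^r\CA_xF_i(c)\geq\frac12e^{-7kr}(2M)^{2N}$.
\end{lem}
\begin{proof}
The product $\prod_i\CA_xF_i$ is a non-negative Schwartz function on $\RR^{2N}$, with Fourier transform supported in $[-r/R,r/R]^{2N}$. By Claim \ref{cl:lattice}(3), its sum over $X^2$ equals its integral.

We write points of $(\RR^2)^N$ as $c=(c',c'')$, where $c'$ consists of the coordinates in $S$. Let $v_l$ and $s_{l,\sigma}$ be the variables used to define $\gamma_l$. Define $\Delta_0=(\Delta',\Delta'')$ by
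\[
\Delta'_\sigma=x_\sigma\cdot(s_{1,\sigma},s_{2,\sigma})\quad(\sigma\in S),\qquad
\Delta''_\sigma=\Pi(\lambda_\sigma)x_\sigma\cdot(v_1,v_2)\quad(\sigma\notin S).
\]
As $x$ is typical, \eqref{eq:gamma} and the bound on $|y|$ give $|\Delta-\Delta_0|=O(N\Lambda^{19})$. By \eqref{eq:lip},
\begin{equation}\label{eq:ideal}
|\CA_xF_i(c)-\EE F_i(c+\Delta_0)|\leq1/\Lambda\quad\text{for all }c.
\end{equation}

The vectors $\Delta'$ and $\Delta''$ are independent. The vector $\Delta'$ is uniform on a box centered at $0$, whose half-sides $\Lambda^6x_\sigma$ lie between $4M$ and $12M$. So for $c'\in Q^S$, the density of $c'+\Delta'$ is at least $(24M)^{-2k}$ at every point of $Q^S$. The volume of $Q^S$ is at least $(2M)^{2k}$. Extend the function $G$ from \eqref{eq:G} by zero outside $Q^{[N]\setminus S}$, and put $\overline G(c'')=\EE\,G(c''+\Delta'')$. Then
\begin{equation}\label{eq:below}
\EE F_i(c+\Delta_0)\geq12^{-2k}\,\overline G(c'')\quad\text{whenever }c'\in Q^S.
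\end{equation}

We have $|\Delta''|\leq\frac32N\Lambda^{23}\leq M/N$. So $\overline G$ is supported in $\overline Q^{[N]\setminus S}$, where $\overline Q=[-(1+\frac2N)M,(1+\frac2N)M]^2$. The volume of this cube is at most $e^2$ times that of $Q^{[N]\setminus S}$, and $\overline G$ has the same Lebesgue integral as $G$. By \eqref{eq:G}, the mean of $\overline G$ on this cube is at least $e^{-k-2}$.

Let $D=Q^S\times\overline Q^{[N]\setminus S}$. By \eqref{eq:below} and Jensen's inequality, the mean of $\prod_i\EE F_i(c+\Delta_0)$ over $c\in D$ is at least
\[
\bigl(12^{-2k}e^{-k-2}\bigr)^r\geq e^{-7kr},
\]
where we used $12^2<e^5$ and $k\geq2$. By \eqref{eq:ideal}, the mean of $\prod_i\CA_xF_i$ on $D$ is at least $e^{-7kr}-r/\Lambda\geq\frac12e^{-7kr}$. The volume of $D$ is at least $(2M)^{2N}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:box}]
As $x$ is typical with probability at least $\frac12$, Lemma \ref{lem:mainterm} gives
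\[
\EE_x\sum_{c\in X^2}\prod_{i=1}^r\CA_xF_i(c)\geq\tfrac14e^{-7kr}(2M)^{2N}.
\]
We replace the functions $F_i$ by $\1_{A_i}$ one at a time. Both $\CA_xF_j$ and $\CA_x\1_{A_j}$ take values in $[0,1]$ and have sum $|A_j|$ over $X^2$, so their $\ell^2$-norms are at most $|A_j|^{1/2}$. By Claim \ref{cl:lattice}(2), $|A_j|\leq2(2M)^{2N}$. In each replacement, we apply the Cauchy--Schwarz inequality to $\CA_x(\1_{A_i}-F_i)$ and one other factor, and bound the remaining factors by $1$. By Lemma \ref{lem:compare}, the total change is at most
\[
4rK^{-1/2}(2M)^{2N}\leq4re^{-10kr}(2M)^{2N}<\tfrac14e^{-7kr}(2M)^{2N}.
\]
This proves \eqref{eq:goal}.
\end{proof}

\section{Failure of distal regularity in prime fields}\label{sec:fields}

In this section we apply $\varphi$ to Theorem \ref{thm:box} and deduce the results stated in the introduction.

\subsection{Projections of dense sets}

We have not shown that $\varphi$ is injective on the box, and we do not need to. Instead we pass to a part of the image over which the fibers have comparable sizes.

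\begin{thm}\label{thm:main}
There are absolute constants $c,C>0$ such that, for every sufficiently large prime $p$ and all $r\geq2$ and $\delta$ satisfying \eqref{eq:range}, there are $U_1,U_2\subseteq\FF_p$ satisfying \eqref{eq:size} with the following property. Let $P=U_1\times U_2$, and let $A_1,\dots,A_r\subseteq P^2$ be $\delta$-dense. Then there is a non-zero linear form $\pi\colon\FF_p^2\to\FF_p$ with $\bigcap_{i}(\pi\times\pi)(A_i)\neq\emptyset$.
\end{thm}
\begin{proof}
Let $L=7\log(1/\delta)$. If $c$ is small enough, then \eqref{eq:range} and \eqref{eq:N} give $r^2L\leq N/100$, and we take the parameters \eqref{eq:params}. For $l=1,2$, let $B_l=X_l\cap[-M,M]^{N/2}$. By Claim \ref{cl:lattice}(2),
\[
\tfrac12(2M)^{N/2}\leq|B_l|\leq\bigl|X_l\cap[-M-K,M+K]^{N/2}\bigr|\leq2(2M)^{N/2}.
\]
Let $\mu_l$ be the image under $\varphi_l$ of the uniform probability measure on $B_l$. For $z\in\FF_p$, the translates of $B_l\cap\varphi_l^{-1}(z)$ by $ju_l$, $0\leq j<K$, are pairwise disjoint because $K<p$. They lie in $[-M-K,M+K]^{N/2}$, so $\mu_l(z)\leq4/K$.

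The points with $\mu_l(z)\leq1/(2p)$ have total measure at most $\frac12$. The other points can be divided into at most $2\log p$ classes, in each of which $\mu_l(z)$ varies by a factor of at most $2$. Let $U_l$ be a class with $\mu_l(U_l)\geq1/(4\log p)$. Then
\begin{equation}\label{eq:level}
\mu_l(z)\geq\frac1{8|U_l|\log p}\quad\text{for all }z\in U_l.
\end{equation}
As $K\geq e^k\geq e^L=\delta^{-7}$, we have $|U_l|\geq K/(16\log p)\geq\delta^{-2}$. On the other hand,
\[
\log|U_l|\leq\log|B_l|=O(Nm\log H)=O\bigl(r^2N^{3/2}L^{1/2}\log H\bigr).
\]
Together with \eqref{eq:N}, this gives \eqref{eq:size}.

Now let $A_1,\dots,A_r\subseteq P^2$ be $\delta$-dense, and let $\tilde A_i$ be the preimage of $A_i$ in $(B_1\times B_2)^2$ under $\varphi\times\varphi$. By \eqref{eq:level} and $\delta\leq1/\log p$,
\[
|\tilde A_i|\geq\frac{\delta}{(8\log p)^4}\,|B_1|^2|B_2|^2\geq2^{-16}\delta^5(2M)^{2N}\geq e^{3-L}(2M)^{2N}.
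\]
By Theorem \ref{thm:box} there is $x\in X$ such that a single coset of $(\ZZ[T]x+\ker\varphi)^2$ meets every $\tilde A_i$. Let $\pi$ be a non-zero linear form with $\pi(\varphi(x))=0$. By Proposition \ref{prop:module}(1), $\pi\circ\varphi$ vanishes on $\ZZ[T]x+\ker\varphi$. So $(\pi\circ\varphi)\times(\pi\circ\varphi)$ is constant on the coset, and its value belongs to every $(\pi\times\pi)(A_i)$.
\end{proof}

\subsection{Line transversals and partitions of the plane}

In characteristic $0$, if at most half of the triples in a finite planar set are collinear, then Fact \ref{fact:char0} gives three subsets of linear size with no common line transversal. This is a form of the same-type lemma \cite{BV}. Polynomial partitioning \cite{GK} divides a finite set $P\subseteq\RR^2$, after removing the points on a curve of degree $O(\sqrt r)$, into at most $r$ parts of size $O(|P|/r)$, so that each line meets $O(\sqrt r)$ parts. The next corollary shows that both statements fail in $\FF_p^2$, even if the parts are allowed to be arbitrary sets.

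\begin{cor}\label{cor:plane}
Let $p,r,\delta$ and $P$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item A plane curve of degree $D$ contains at most $D\delta^2|P|$ points of $P$.
\item Any $r$ $\delta$-dense subsets of $P$ are met by a single line.
\item Assume that $P_1,\dots,P_r\subseteq P$ cover at least half of $P$, and that each has at most $\kappa|P|/r$ points. Then some line meets, without containing, at least $r/(4\kappa)$ of them.
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) is the Schwartz--Zippel lemma, as $|U_1|,|U_2|\geq\delta^{-2}$. For (2), given $\delta$-dense sets $A_i\subseteq P$, apply Theorem \ref{thm:main} to the sets $A_i\times P$. Some fiber of the resulting form $\pi$ meets every $A_i$.

For (3), note that $r\delta\leq\frac14$ by \eqref{eq:range}. So those $P_i$ which are $\delta$-dense cover at least a quarter of $P$, and there are at least $r/(4\kappa)$ of them. By (2) some line meets them all, and by (1) it contains none of them.
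\end{proof}

\subsection{A graph with no large homogeneous pair}

For $a=(z,z')$ and $b=(w,w')$ in $(\FF_p^2)^2$, let
\[
E(a,b)\iff\det(z-w,\ z'-w')=0,
\]
and write $E_b=\{a:E(a,b)\}$. We say that $E_b$ \emph{crosses} a set $A$ if it contains some but not all of the points of $A$.

\begin{rem}\label{rem:geometry}
Let $\ell_a\subseteq\PP^3(\FF_p)$ be the line through the affine points $(z,0)$ and $(z',1)$. The map $a\mapsto\ell_a$ is injective, and $E(a,b)$ holds if and only if $\ell_a$ and $\ell_b$ are coplanar, i.e.\ meet. Also, $\det(a-b)$ is a non-degenerate bilinear form in the vectors $(1,a,\det a)$ and $(1,b,\det b)$ of $\FF_p^6$. So $E$ is an incidence relation between distinct points and distinct hyperplanes of $\PP^5(\FF_p)$.
\end{rem}

The three parts of the next corollary are the failures of the strong Erd\H{o}s--Hajnal property, of distal regularity and of the cutting lemma, respectively.

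\begin{cor}\label{cor:graph}
Let $p,r,\delta$ and $P$ be as in Theorem \ref{thm:main}, and let $V=P^2$.
\begin{enumerate}
\item No pair of $\delta$-dense subsets of $V$ is homogeneous for $E$.
\item For any two partitions of $V$, each with at most $1/(4\delta)$ parts, the homogeneous products of parts cover less than half of $V\times V$.
\item If $V$ is the union of at most $1/\delta$ sets, then one of them is crossed by $E_b$ for more than $(1-\delta)|V|$ elements $b\in V$.
\end{enumerate}
\end{cor}
\begin{proof}
Let $A,B\subseteq V$ be $\delta$-dense. By Theorem \ref{thm:main} there are $(z,z')\in A$ and $(w,w')\in B$ such that $z-w$ and $z'-w'$ lie in the kernel of one non-zero linear form. So $A\times B$ meets $E$. On the other hand, the Schwartz--Zippel lemma gives $|E_b\cap V|\leq2\delta^2|V|<|A|$, so no fiber $E_b$ contains $A$. This proves (1).

In (2), the $\delta$-dense parts of each partition cover at least $\frac34$ of $V$. By (1), non-homogeneous products cover at least $\frac9{16}$ of $V\times V$.

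In (3), one of the sets, say $A$, is $\delta$-dense. No fiber contains $A$, and by (1) fewer than $\delta|V|$ elements $b\in V$ satisfy $E_b\cap A=\emptyset$.
\end{proof}

\begin{rem}\label{rem:eps}
Let $0<\varepsilon<1$, and let $p$ be large in terms of $\varepsilon$. Take $r=2$ and
\[
\delta=\exp\Bigl(-c'\varepsilon^2\sqrt{\log p/\log\log p}\Bigr),
\]
where $c'>0$ is a small absolute constant. Then \eqref{eq:range} holds, and \eqref{eq:size} gives $|V|\leq p^\varepsilon$. So there is a family of at most $p^\varepsilon$ lines in $\PP^3(\FF_p)$ whose intersection graph has no homogeneous pair of $\delta$-dense subfamilies.
\end{rem}

\subsection{Pseudofinite fields}

We recall the form of the strong Erd\H{o}s--Hajnal property that holds in distal structures. We refer to \cite{CSdistal,CSnip} for the definitions.

\begin{fact}[{\cite[Theorem 3.1]{CSdistal}}]\label{fact:distal}
Let $\CM$ be a distal structure, $E(x,y)$ a definable relation, and $\mu(x),\nu(y)$ generically stable Keisler measures. Then there are definable sets $A,B$ with $\mu(A),\nu(B)>0$ such that $A\times B$ is homogeneous for $E$.
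\end{fact}

\begin{cor}\label{cor:pseudo}
There are sets $V_p\subseteq\FF_p^4$, one for each large prime $p$, with $\log|V_p|/\log p\to0$ and the following property. If $\CM_p$ are arbitrary expansions of the graphs $(V_p,E)$ to a common language, then no non-principal ultraproduct of the $\CM_p$ is distal.
\end{cor}
\begin{proof}
Let $V_p$ be the set $V$ of Corollary \ref{cor:graph} for $r=2$ and $\delta=1/\log p$. Assume that an ultraproduct $\CM$ of the $\CM_p$ is distal, and hence NIP. Let $\mu$ be the ultralimit of the normalized counting measures on the $V_p$. By the VC-theorem and \L o\'s's theorem, $\mu$ has a finite $\varepsilon$-approximation for every formula and every $\varepsilon>0$, so it is generically stable. Fact \ref{fact:distal} gives a homogeneous pair of definable sets of positive $\mu$-measure. By \L o\'s's theorem, there is $\delta_0>0$ such that infinitely many of the graphs $(V_p,E)$ have a homogeneous pair of $\delta_0$-dense sets. This contradicts Corollary \ref{cor:graph}(1).
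\end{proof}

The ultraproduct of the fields $\FF_p$ has characteristic $0$, so the finite induced subgraphs of the ultraproduct of the $(V_p,E)$ all satisfy Fact \ref{fact:char0} with the same constant. The obstruction in Corollary \ref{cor:pseudo} appears only when we pass to pseudofinite sets.

\subsection{Open questions}\label{sec:questions}

By \cite{Gro} and Corollary \ref{cor:graph}, the size at which the strong Erd\H{o}s--Hajnal property for $E$ first fails lies between about $\log\log\log p$ and $\exp((\log p)^{3/4+o(1)})$. Besides the correct order of this threshold, our argument leaves two questions open.

\begin{problem}
Are there $\varepsilon,\delta>0$ such that, for every prime $p$, the incidence graph of any $n\leq p^\varepsilon$ points and $n$ lines in $\FF_p^2$ has a homogeneous pair of $\delta$-dense sets?
\end{problem}

Corollary \ref{cor:plane} does not answer this, because the distribution of the transversal line depends on the given sets through the choice of $S$.

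\begin{problem}
Does every fixed algebraic relation on sets of size $n=p^{o(1)}$ over $\FF_p$ have a homogeneous pair of sets of size $n^{1-o(1)}$?
\end{problem}

\end{document}
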